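# Gauge Coupling Relations and the String Scale in Supersymmetric Intersecting Brane Worlds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Blumenhagen, Lüst and Stieberger obtained the relation $\alpha_Y^{-1}=\frac23\alpha_s^{-1}+\alpha_w^{-1}$ for MSSM like intersecting brane worlds by assuming that certain cycles have equal volume. They then identified the string scale with the GUT scale. On the $T^6/\mathbb Z_2\times\mathbb Z_2$ orientifold we prove the relation without these assumptions, for an arbitrary supersymmetric hidden sector, when the weak group is $USp(2)$. For a weak group $U(2)$ with one Higgs pair it is replaced by $\alpha_Y^{-1}=\frac{13}{24}\alpha_s^{-1}+\frac98\alpha_w^{-1}$. Both relations occur in tadpole free models. We also derive a second constraint, which involves gravity: any supersymmetric toroidal orientifold with $N$ quark doublets from untwisted cycles obeys $M_s^2\ge N\alpha_s\alpha_wM_{pl}^2/(3\sqrt3)$. With MSSM running this gives $M_s\ge3.7\times10^{17}$ GeV, so the string scale of these models cannot be the GUT scale. We give extensions to fractional branes and to Calabi–Yau orientifolds.

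## 1. Introduction

Extrapolated with the spectrum of the minimal supersymmetric Standard Model (MSSM), the three measured gauge couplings meet at $M_X\simeq2\times10^{16}$ GeV [1]. A string model should explain why the couplings are related at high energies, and how $M_X$ fits with the Planck mass. The perturbative heterotic string answers the first question, but its unification scale is about twenty times too large [2].

In a type IIA orientifold each gauge factor lives on its own stack of D6-branes, wrapped on a 3-cycle $\pi_a$ of volume $V_a$. At tree level

$$
\frac1{\alpha_a}=\frac{M_s^3V_a}{(2\pi)^3g_s\kappa_a},\qquad M_{pl}^2=\frac{8M_s^8}{(2\pi)^6g_s^2}\,\frac{\mathcal V}{2}. \tag{1.1}
$$

Here $M_s=\alpha'^{-1/2}$, $M_{pl}=G_N^{-1/2}=1.22\times10^{19}$ GeV, and $\kappa_a=1$ for unitary and $\kappa_a=2$ for symplectic groups. The internal volume $\mathcal V$ is taken before the orientifold identification. (Ref. [3] has the full Calabi–Yau volume in place of $\mathcal V/2$. That convention would lower all our bounds on $M_s$ by $\sqrt2$.) Eliminating $g_s$ gives

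$$
\frac1{\alpha_a}=\frac{M_{pl}}{2M_s}\,\frac{V_a}{\kappa_a\sqrt{\mathcal V}}. \tag{1.2}
$$

Blumenhagen, Lüst and Stieberger [3] considered four stacks $a,b,c,d$ carrying the MSSM and arrived at

$$
\frac1{\alpha_Y}=\frac23\,\frac1{\alpha_s}+\frac1{\alpha_w}, \tag{1.3}
$$

which leads to $M_s=M_X$ with MSSM running. Their argument chooses $\pi_d=\pi_a$ and takes $V_b=V_c$, an equality they motivate but leave unproved. They also ask whether the complex structure moduli can be adjusted so that (1.2) holds at $M_s=M_X$.

Later work tested (1.3) model by model. It holds for 88% of a sample of MSSM like $\mathbb Z_2\times\mathbb Z_2$ models [4], but only for about 10% of the Gepner orientifolds of [5], as quoted in [4]. It fails for the $\mathbb Z_6'$ models discussed in [6]. Computer searches for Pati–Salam vacua have produced many other coupling ratios [7,8]. These studies do not say which conditions force (1.3).

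It is also well known that chiral D6-branes on a torus have no common transverse direction, which obstructs a very low string scale [9]. The remaining freedom has nevertheless been expected to allow $M_s\sim10^{16}$ GeV [10,11].

In this paper we settle both points for toroidal models. In section 2 we show that on the $\mathbb Z_2\times\mathbb Z_2$ orientifold three requirements determine the visible cycles, and with them the coupling relation:

(i) supersymmetry and tadpole cancellation;

(ii) the three generation spectrum on the four stacks;

(iii) a massless hypercharge.

In section 3 we bound the intersection number of two supersymmetric cycles by their volumes, which turns the number of generations into a lower bound on $M_s$. Sections 4 and 5 combine these results with the running of the couplings, and section 6 treats Calabi–Yau spaces.

## 2. Realizing MSSM like models on the $\mathbb Z_2\times\mathbb Z_2$ orientifold

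We use the standard rules [10,12] for the orbifold with $(h_{11},h_{21})=(51,3)$, without background fluxes. On the $j$-th two-torus let $L_j$ and $L_j'$ be the lengths of the shortest lattice vectors along the real and imaginary axes. A one-cycle $(n^j,l^j)$ is the primitive lattice vector $(n^jL_j+il^jL_j')/\beta_j$. For a rectangular torus $\beta_j=1$. For a tilted torus $\beta_j=2$ and $n^j\equiv l^j \bmod 2$. We put $\nu=\beta_1\beta_2\beta_3$.

A factorizable brane has charges

$$
\begin{aligned}
X&=(X^0,\dots,X^3)=(n^1n^2n^3,\,-n^1l^2l^3,\,-l^1n^2l^3,\,-l^1l^2n^3),\\
Y&=(Y^0,\dots,Y^3)=(l^1l^2l^3,\,-l^1n^2n^3,\,-n^1l^2n^3,\,-n^1n^2l^3),
\end{aligned}\tag{2.1}
$$

and its orientifold image has charges $(X,-Y)$. With $P_{ij}=X_i\cdot Y_j/\nu$ the intersection numbers are

$$
I_{ij}=P_{ij}-P_{ji},\qquad I_{ij'}=-P_{ij}-P_{ji}. \tag{2.2}
$$

A stack of rank $r$ carries $U(r)$, or $USp(2r)$ if it is invariant. The numbers $I_{ij}$ and $I_{ij'}$ count chiral multiplets in $(r_i,\bar r_j)$ and $(r_i,r_j)$. Chiral symmetric and antisymmetric tensors of a stack are both absent precisely when $X\cdot Y=0$ and $\sum_IY^I=0$.

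A minimal brane has half the volume of its toroidal cycle, and $\mathcal V=\prod_jL_jL_j'/(4\nu)$. In terms of the positive moduli

$$
(t_0,t_1,t_2,t_3)=\frac{M_s^3}{2\nu(2\pi)^3g_s}\,\big(L_1L_2L_3,\;L_1L_2'L_3',\;L_1'L_2L_3',\;L_1'L_2'L_3\big),
$$

supersymmetry and the gauge couplings read

$$
\sum_I\frac{Y^I}{t_I}=0,\qquad \frac\kappa\alpha=\sum_IX^It_I>0. \tag{2.3}
$$

The Planck mass and the tadpole conditions are

$$
\frac{M_{pl}^2}{M_s^2}=4\nu\sqrt{t_0t_1t_2t_3},\qquad \sum_ir_iX_i^I=8. \tag{2.4}
$$

Permuting the tori and rotating two of them by $\pm90^\circ$ produces every permutation of the index $I$. We use such relabelings freely.

As in [3], the visible gauge group is one of

$$
A:\ U(3)_a\times USp(2)_b\times U(1)_c\times U(1)_d,\qquad B:\ U(3)_a\times U(2)_b\times U(1)_c\times U(1)_d,
$$

with hypercharge $Q_Y=\frac16Q_a-\frac12Q_c-\frac12Q_d$ [13,14]. We allow enhancements of $U(3)_a\times U(1)_d$ to $U(4)$ and of $U(1)_c$ to $USp(2)$. The four visible stacks are factorizable. The hidden branes may wrap any special Lagrangian cycles, and their intersections with the visible stacks are unrestricted. Requirement (ii) is spelled out in Table 1.

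| field | class A | class B |
|---|---|---|
| $q_L$ | $I_{ab}=3$ | $I_{ab}+I_{ab'}=3$, both $\ge0$ |
| $u_R,\ d_R$ | $I_{ac}=I_{ac'}=-3$ | same |
| $e_L$ | $I_{db}=3$ | $I_{db}+I_{db'}=3$ |
| $\nu_R,\ e_R$ | $I_{dc}=I_{dc'}=-3$ | same |
| leptoquarks | $I_{ad}=I_{ad'}=0$ | same |
| chiral tensors | none for $U(3)$ | none for $U(3)$ or $U(2)$ |

**Table 1:** *Chiral spectrum on the four visible stacks.*

Requirement (iii) and the hypercharge coupling take the form [3]

$$
Y_a=Y_c+Y_d,\qquad \frac1{\alpha_Y}=\frac1{6\alpha_a}+\frac1{2\alpha_c}+\frac1{2\alpha_d}, \tag{2.5}
$$

where $\alpha_c$ and $\alpha_d$ are evaluated with $\kappa=1$.

### Two properties of supersymmetric branes

The first property is a positivity statement of the kind used in the finiteness proof of [15]. Write

$$
{\rm Re}(dz_1dz_2dz_3)=\omega_0+\omega_1+\omega_2+\omega_3,
$$

with $\omega_0=dx_1dx_2dx_3$, $\omega_1=-dx_1dy_2dy_3$, and so on. For any brane, factorizable or not, $X^It_I$ is a fixed positive multiple of $\int\omega_I$. Now

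$$
2(\omega_0+\omega_1)={\rm Re}(dz_1dz_2dz_3)+{\rm Re}(d\bar z_1dz_2dz_3),
$$

and both terms on the right are calibrations [16]. On a supersymmetric brane the first equals the volume form, and the second is at least minus the volume form. Hence every supersymmetric brane satisfies

$$
X^0t_0+X^1t_1\ge0. \tag{2.6}
$$

The second property concerns factorizable supersymmetric branes with $X\cdot Y=0$, and refines the classification in [12]. Since $X\cdot Y=4\prod_jn^jl^j$, one wrapping number vanishes. After relabeling it is $l^1$, so that

$$
X^2=X^3=Y^0=Y^1=0,\qquad X^0X^1=-Y^2Y^3 .
$$

By (2.3) there are two possibilities:

- $Y=0$. The brane is invariant, and $X=\nu e_I$ for one of the four unit vectors $e_I$.
- $Y^2$ and $Y^3$ are nonzero with opposite signs, and $X^0,X^1>0$. We call such a brane of type $(01)$, and define type $(IJ)$ by relabeling.

Suppose a brane of type $(01)$ also has $\sum_IY^I=0$. Then $t_2=t_3$ and $n^2l^3=-l^2n^3$. Its one-cycles on the second and third torus therefore point along $(p,\pm q)$ and $(p,\mp q)$, with $p,q$ coprime and positive. On a tilted torus the primitive vector in such a direction is doubled exactly when $pq$ is even. Thus

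$$
X=\rho\,(p^2,q^2,0,0),\qquad Y=\pm\rho\,pq\,(0,0,-1,1),\qquad 
\rho=\begin{cases}\nu,&pq\text{ even},\\ \beta_1,&pq\text{ odd}.\end{cases} \tag{2.7}
$$

The same $\beta_1$ appears for type $(23)$. It is replaced by $\beta_2$ for types $(02),(13)$ and by $\beta_3$ for types $(03),(12)$.

### The stacks $a$, $c$ and $d$

By (2.2), Table 1 implies

$$
P_{aa}=P_{ad}=P_{da}=P_{ac}=P_{dc}=0,\qquad P_{ca}=P_{cd}=3,\qquad r_bP_{ba}=-3, \tag{2.8}
$$

where $r_b=1$ in class A and $r_b=2$ in class B. Contracting $Y_a=Y_c+Y_d$ with $X_c$ and with $X_d$ gives $P_{cc}=P_{dd}=0$. So $a$, $c$ and $d$ all have the second property. Neither $a$ nor $d$ is invariant, because $P_{ca}$ and $P_{cd}$ are nonzero.

Choose the labels so that $a$ is of type $(01)$. It carries no tensors, so $Y_a\propto(0,0,-1,1)$ and

$$
t_2=t_3. \tag{2.9}
$$

Now $P_{da}=0$ says that $X_d^2=X_d^3$, so $d$ is of type $(01)$ or $(23)$. In the second case all four entries of $Y_c=Y_a-Y_d$ would be nonzero, contradicting $P_{cc}=0$. Hence $d$ is of type $(01)$, and (2.3) with (2.9) makes $Y_d$ proportional to $Y_a$. Then $P_{ca}=P_{cd}\ne0$ forces

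$$
Y_d=Y_a,\qquad Y_c=0 .
$$

Since $P_{ca}\neq0$, we can label the invariant stack $c$ so that $X_c=\nu e_3$. This gives $Y_a=(0,0,-3,3)$. Both $a$ and $d$ are then of the form (2.7) with $\rho pq=3$. As $\rho$ is a power of two, we find $\beta_1=1$ and

$$
X_a,\ X_d\in\{(9,1,0,0),\ (1,9,0,0)\}.
$$

We use the last relabeling to set $X_a=(9,1,0,0)$.

The choice $X_d=(1,9,0,0)$ satisfies all the conditions used so far, and it would generically violate (1.3). It is excluded by the tadpoles. Add the conditions (2.4) for $I=0,1$ with weights $t_0,t_1$, and apply (2.6) to every stack other than $a$ and $d$. This gives

$$
8(t_0+t_1)\ \ge\ 3(9t_0+t_1)+(t_0+9t_1)=28t_0+12t_1,
$$

which is impossible. Therefore $\pi_d=\pi_a$, and

$$
\frac1{\alpha_s}=9t_0+t_1,\qquad \frac1{\alpha_Y}=\frac23\,\frac1{\alpha_s}+\frac\nu2\,t_3. \tag{2.10}
$$

### The weak stack

The last condition in (2.8) now reads

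$$
X_b^2-X_b^3=\nu/r_b. \tag{2.11}
$$

In class A the stack $b$ is invariant, so $X_b=\nu e_2$. By (2.9) we get $V_b=V_c$ and $\alpha_w^{-1}=\nu t_3/2$. Inserting this in (2.10), we conclude that **every class A model satisfying (i)–(iii) obeys (1.3)**, for all allowed values of the moduli and any hidden sector.

In class B the right side of (2.11) is $\nu/2$, so $b$ is not invariant. It has no tensors, so it is of the form (2.7), of type $(02)$, $(12)$ or $(23)$.

If $pq$ were even, the left side of (2.11) would be a multiple of $\nu$. So $p$ and $q$ are odd. For type $(23)$ the left side would then be a multiple of 8, whereas $0<\nu/2\le2$. For the two remaining types write $X_b^2=\beta_jq^2$, with $j=2$ or $3$. Since $\nu=\beta_2\beta_3$, (2.11) gives $q=1$ and $\nu=2\beta_j$.

It follows that $|P_{ab}|=p/2$ for type $(02)$ and $|P_{ab}|=9p/2$ for type $(12)$. The numbers $I_{ab},I_{ab'}=\frac32\pm P_{ab}$ must be non-negative. Only type $(02)$ survives, with

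$$
X_b=\beta_2(p^2,0,1,0),\qquad p\in\{1,3\},\qquad \beta_3=2,\qquad t_1=t_2=t_3\equiv t .
$$

The couplings are

$$
\frac1{\alpha_s}=9t_0+t,\qquad\frac1{\alpha_w}=\beta_2(p^2t_0+t),\qquad\frac1{\alpha_Y}=\frac23\,\frac1{\alpha_s}+\beta_2t. \tag{2.12}
$$

Since $t_0>0$, (1.3) never holds in class B.

The $bc$ sector contains $|I_{bc}|=|Y_b^3|=\beta_2p$ Higgs pairs that are chiral under $U(2)_b$. The single pair of the MSSM selects $\beta_2=p=1$. Eliminating $t_0$ and $t$ from (2.12) and (2.4), we find that **every class B model with one Higgs pair obeys**

$$
\frac1{\alpha_Y}=\frac{13}{24}\,\frac1{\alpha_s}+\frac98\,\frac1{\alpha_w},\qquad
\frac{M_{pl}^2}{M_s^2}=\frac18\left(\frac1{\alpha_s}-\frac1{\alpha_w}\right)^{1/2}\left(\frac9{\alpha_w}-\frac1{\alpha_s}\right)^{3/2}. \tag{2.13}
$$

In this class the gauge couplings therefore fix $M_s/M_{pl}$ as well.

### Examples

Neither class is empty. The class A cycles are those of [14], extended to tilted tori in [17]; what is new above is that they are the only ones. Marchesano and Shiu [18] completed them to a tadpole free model on rectangular tori. Their hidden sector consists of rank one stacks on $(-2,1)(-3,1)(-4,1)$ and $(-2,1)(-4,1)(-3,1)$, together with $USp(40)$ on $X=e_0$. It is supersymmetric for $1/t_0=12/t_1+14/t_2$.

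A class B model is given in Table 2.

| stack | $r$ | wrapping numbers | $X$ | $Y$ |
|---|---|---|---|---|
| $a+d$ | $3+1$ | $(1,0)(3,1)(3,-1)$ | $(9,1,0,0)$ | $(0,0,-3,3)$ |
| $b$ | 2 | $(1,1)(1,0)(1,-1)$ | $(1,0,1,0)$ | $(0,-1,0,1)$ |
| $c$ | 1 | $(0,1)(0,-1)(2,0)$ | $(0,0,0,2)$ | $0$ |
| $h$ | 2 | $(-2,1)(-3,1)(-3,1)$ | $(-18,2,3,3)$ | $(1,-9,-6,-6)$ |
| $f$ | 3 | $(1,0)(1,0)(2,0)$ | $(2,0,0,0)$ | $0$ |

**Table 2:** *A class B model, with only the third torus tilted.*

The four tadpole sums are $36+2-36+6$, $4+4$, $2+6$ and $2+6$, all equal to 8. Each $\sum_ir_iY_i^I$ is even, so the K-theory conditions of [18] hold. All stacks are supersymmetric at $t=21t_0$, where

$$
\alpha_s^{-1}:\alpha_w^{-1}:\alpha_Y^{-1}=30:22:41,
$$

in agreement with (2.13). One finds $I_{ab}=1$, $I_{ab'}=2$ and $I_{bc}=-1$. The models of [8] with the same Pati–Salam group all contain symmetric tensors of $U(4)$ or $U(2)_b$, which are absent here.

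We have not decided whether the class B solutions with 2, 3 or 6 Higgs pairs admit a hidden sector.

## 3. A lower bound on the string scale

We now drop the restrictions of section 2. The orbifold is any $T^6/\Gamma$ with $\Gamma\subset SU(3)$, and the hypercharge embedding is arbitrary. The branes need not be factorizable, or even flat.

Consider two special Lagrangian planes in $\mathbb C^3$ with the same phase, and let $\xi,\xi'$ be their unit tangent 3-vectors. Rotate the first to $\mathbb R^3$. The second is then $U\mathbb R^3$ with $U\in SU(3)$, and $|\xi\wedge\xi'|=|\det{\rm Im}\,U|$.

We have $2i\,{\rm Im}\,U=(UU^T-1)\bar U$. The eigenvalues of $UU^T\in SU(3)$ are $e^{2i\theta_j}$ with $\sum_j\theta_j\in\pi\mathbb Z$. Setting $x=|\cos(\theta_1+\theta_2)|$, we obtain

$$
|\xi\wedge\xi'|=|\sin\theta_1\sin\theta_2\sin\theta_3|\le\frac{1+x}2\sqrt{1-x^2}\le\frac{3\sqrt3}8, \tag{3.1}
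$$

with the maximum at $x=1/2$.

On a flat torus of volume $\mathcal V_T$, the homology class of a cycle $\Pi$ is given by the constant 3-vector $\int_\Pi\xi$. Hence

$$
\Pi_a\circ\Pi_b=\frac1{\mathcal V_T}\int_{\Pi_a}\int_{\Pi_b}\xi_a\wedge\xi_b ,
$$

and (3.1) bounds the integrand pointwise. Apply this to the preimages of two cycles in $T^6/\Gamma$. Passing to the quotient divides both cycle volumes, the total volume and the intersection number by $|\Gamma|$. So the untwisted part of the intersection number satisfies

$$
|\pi_a\circ\pi_b|\le\frac{3\sqrt3}8\,\frac{V_aV_b}{\mathcal V}. \tag{3.2}
$$

The untwisted part is the full intersection number if the orbifold has no twisted 3-cycles, as for $\mathbb Z_2\times\mathbb Z_2$ and $\mathbb Z_2\times\mathbb Z_4$. The same is true if one of the two stacks carries no twisted charge.

Let $a$ carry colour and $b$ weak isospin. The net number $N$ of quark doublets is $|I_{ab}|$ for $USp(2)$ and $|I_{ab}+I_{ab'}|$ for $U(2)$. In both cases (3.2) gives

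$$
N\le\frac{3\sqrt3}4\,\frac{V_aV_b}{\kappa_b\mathcal V}.
$$

By (1.2), the combination $V_aV_b/(\kappa_b\mathcal V)$ equals $4M_s^2/(\alpha_s\alpha_wM_{pl}^2)$. All moduli drop out, and we arrive at

$$
M_s^2\ \ge\ \frac N{3\sqrt3}\,\alpha_s\alpha_w\,M_{pl}^2 . \tag{3.3}
$$

Supersymmetry of the two stacks allows no better constant. In the notation of section 2, take rectangular tori, $a=(1,3)(1,1)(-1,-1)$ and $b=(1,0)(1,0)(1,0)$, with $t_1=3t_0=3t_2=3t_3$. Then $N=3$, $\alpha_s^{-1}=8t_0$, $\alpha_w^{-1}=t_0/2$ and $M_{pl}^2/M_s^2=4\sqrt3\,t_0^2$, which saturates (3.3).

The models of section 2 obey a stronger bound. In both classes (2.4) gives

$$
\frac{M_{pl}^2}{M_s^2}=8\cdot\frac{\nu t_3}2\cdot\sqrt{t_0t_1}.
$$

We have $\nu t_3/2\le\alpha_w^{-1}$ and $6\sqrt{t_0t_1}\le9t_0+t_1=\alpha_s^{-1}$. Therefore

$$
M_s^2\ \ge\ \frac34\,\alpha_s\alpha_w\,M_{pl}^2 . \tag{3.4}
$$

The tadpole free model of [18] comes within about one percent of equality as $t_1/t_0\to12$.

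For fractional branes, twisted cycles can contribute to $N$, but a weaker bound survives. Let $\Gamma$ act by rotations on $T^2\times T^2\times T^2$, and let the two stacks wrap flat factorizable cycles $A$ and $B$. The subgroup $\Gamma_A$ preserving $A$ acts by $\pm1$ on each torus, so it has at most four elements. The same holds for $B$. Thus

$$
V_a\ge\frac{{\rm Vol}(A)}{|\Gamma_A|},\qquad V_b\ge\frac{{\rm Vol}(B)}4,\qquad \mathcal V\le\frac{\mathcal V_T}{|\Gamma_A|}.
$$

On a two-torus, the product of the lengths of two non-parallel closed geodesics is at least the area. All $\Gamma$-images of $A$ have the same one-cycle lengths. So it is enough that, on each torus, some image of $A$ is not parallel to $B$. In that case $V_aV_b/\mathcal V\ge1/4$, and (1.2) gives

$$
M_s^2\ \ge\ \frac1{32}\,\alpha_s\alpha_w\,M_{pl}^2 . \tag{3.5}
$$

The only way around (3.5) is for the colour and weak branes to be parallel along a torus on which $\Gamma$ acts by $\pm1$. This exception does occur. In the $\mathbb Z_2\times\mathbb Z_6$ models of [19] all branes share a one-cycle, and $M_{pl}/M_s$ can be made large by stretching that torus.

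## 4. Running of the gauge couplings

As in [3], we neglect string thresholds and use the one-loop equations

$$
\frac1{\alpha_i(\mu)}=\frac1{\alpha_i(M_Z)}+\frac{b_i}{2\pi}\ln\frac\mu{M_Z}. \tag{4.1}
$$

The inputs of [3] give $\alpha_s^{-1}=8.53$, $\alpha_w^{-1}=29.57$ and $\alpha_Y^{-1}=98.37$ at $M_Z=91.19$ GeV. With the MSSM coefficients $(b_3,b_2,b_1)=(3,-1,-11)$ one finds

$$
\alpha_s^{-1}=\alpha_w^{-1}=\tfrac35\alpha_Y^{-1}=24.3\quad\text{at}\quad M_X=2.04\times10^{16}\ {\rm GeV}.
$$

Since $\frac23+1=\frac{13}{24}+\frac98=\frac53$, both (1.3) and the linear relation in (2.13) hold at this point. With MSSM running, both classes therefore select $M_s=M_X$.

The bounds of section 3 have the form $M_s\ge k\sqrt{\alpha_s(M_s)\alpha_w(M_s)}\,M_{pl}$. We solve them with (4.1) for the MSSM and for the non-supersymmetric Standard Model, where $(b_3,b_2)=(7,19/6)$. For example, the MSSM has $\alpha_s^{-1}=25.7$ and $\alpha_w^{-1}=23.8$ at $3.7\times10^{17}$ GeV. The results are collected in Table 3.

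| bound | $k$ | MSSM running | Standard Model running |
|---|---|---|---|
| (3.4) | 0.866 | $4.2\times10^{17}$ | $2.2\times10^{17}$ |
| (3.3), $N=3$ | 0.760 | $3.7\times10^{17}$ | $1.9\times10^{17}$ |
| (3.5) | 0.177 | $8.7\times10^{16}$ | $4.6\times10^{16}$ |

**Table 3:** *Lower bounds on $M_s$ in GeV.*

Every entry exceeds $M_X$. For the models of section 2 the mismatch is a factor of twenty, as it is for the heterotic string.

This answers the question of [3] for toroidal models. The volumes needed there are $V_w=2V_s=0.235\sqrt{\mathcal V}$, so that $V_sV_w/\mathcal V\simeq0.028$. With three generations, (3.2) requires $V_sV_w/\mathcal V\ge8/\sqrt3\simeq4.6$. No choice of complex structure moduli closes this gap.

Moderate threshold corrections [20] cannot do so either. To have $M_s=M_X$ in (3.3), the tree level couplings must satisfy $(\alpha_s\alpha_w)^{-1/2}\gtrsim450$. The one-loop terms would then have to cancel about 95% of the tree level result.

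## 5. Exotic matter

Charged matter of any mass lowers $b_3$ and $b_2$ above its threshold. This raises $\alpha_s\alpha_w$ at $M_s$ and strengthens the bounds. The last column of Table 3 therefore holds for any superpartner masses and any exotic matter, provided the running is four-dimensional and there are no further charged gauge bosons below $M_s$.

Extra matter is in fact unavoidable in section 2 when the hidden branes are factorizable. The stacks $a$ and $d$ contribute 36 to the tadpole with $I=0$, so some hidden brane $h$ has $X_h^0<0$. By the second property of section 2, none of its wrapping numbers vanishes. Hence $P_{ch}=Y_h^3\ne0$, and the $ch$ sector contains states of hypercharge $\pm\frac12$. The tree level relations are not affected by these states.

The bound also restricts how much extra matter is needed. In class A, with all charged matter near the weak scale, (1.3) and (4.1) give

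$$
B\ln\frac{M_s}{M_Z}=2\pi\times63.11,\qquad B=\tfrac23b_3+b_2-b_1 .
$$

Then $M_s\ge4.2\times10^{17}$ GeV implies $B<11$. Of the two values $B=10$ and $B=12$ singled out in [3], the MSSM value 12 is excluded. Keeping MSSM running would instead require threshold corrections to shift $\alpha_Y^{-1}-\frac23\alpha_s^{-1}-\alpha_w^{-1}$ by at least $\frac{12}{2\pi}\ln(4.2\times10^{17}\,{\rm GeV}/M_X)\simeq5.8$ in magnitude.

## 6. Calabi–Yau orientifolds

Both mechanisms have counterparts on a smooth Calabi–Yau space with antiholomorphic involution $\sigma$.

We begin with $V_b=V_c$. Let $\mathcal T$ be the moduli space of marked complex structures, together with a holomorphic 3-form obeying $\sigma^*\Omega=\bar\Omega$. Suppose a diffeomorphism $\tau$ commutes with $\sigma$, acts as an involution on $\mathcal T$ and on homology, and exchanges $\pi_b$ with $\pi_c$. Suppose also that its $(-1)$-eigenspace in the $\sigma$-odd homology is spanned by classes $\pi_i-\pi_i'$ of stacks in the model. Exchanging the second and third torus in class A, when they have equal tilt, is the toroidal example.

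On the locus $S\subset\mathcal T$ where these stacks are supersymmetric, ${\rm Im}\,\Omega$ has vanishing periods on that eigenspace. Its class is therefore $\tau$-invariant, so a point $m\in S$ and its image $\tau m$ have the same $[{\rm Im}\,\Omega]$.

The map $m\mapsto[{\rm Im}\,\Omega]$ is an immersion. Indeed, a variation $\delta\Omega\in H^{3,0}\oplus H^{2,1}$ with vanishing imaginary part is real, hence zero, and local Torelli applies. So near a fixed point of $\tau$, every $m\in S$ satisfies $\tau m=m$. The fixed points thus form an open and closed subset of $S$.

At a fixed point ${\rm Re}\,\Omega$ is $\tau$-invariant. We conclude that $V_b=V_c$ on every connected component of $S$ that contains a fixed point. For class A with $\pi_d=\pi_a$, relation (1.3) then holds on the whole component.

For the string scale, define

$$
\lambda=\sup_\eta\ \frac{\mathcal V\,\max|\eta|^2}{\|\eta\|^2},
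$$

where $\eta$ runs over harmonic 3-forms and $\|\eta\|$ is the $L^2$ norm. For a torus $\lambda=1$. If $\eta_a$ is the harmonic Poincaré dual of $\pi_a$, then

$$
\|\eta_a\|^2=\Big|\int_{\pi_a}*\eta_a\Big|\le V_a\sqrt{\lambda/\mathcal V}\;\|\eta_a\| .
$$

The Cauchy–Schwarz inequality gives $|\pi_a\circ\pi_b|\le\lambda V_aV_b/\mathcal V$. Proceeding as in section 3, we find

$$
M_s^2\ \ge\ \frac N{8\lambda}\,\alpha_s\alpha_w\,M_{pl}^2 . \tag{6.1}
$$

For three generations, $M_s=M_X$ requires $\lambda>220$. The scenario of [3] thus needs a Calabi–Yau space on which some harmonic 3-form has a peak density more than two hundred times its average.

## 7. Conclusions

On the $\mathbb Z_2\times\mathbb Z_2$ orientifold, the assumptions $\pi_d=\pi_a$ and $V_b=V_c$ of [3] follow from supersymmetry, the chiral spectrum, a massless hypercharge and tadpole cancellation. The relation (1.3) is therefore exact at tree level when the weak group is $USp(2)$. For $U(2)$ with one Higgs pair it is replaced by (2.13), and both cases are realized.

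Chirality imposes the additional constraint (3.3), which ties the string scale to the Planck scale. A string scale equal to the GUT scale is excluded for toroidal models with untwisted generations. Among factorizable fractional branes it requires parallel colour and weak stacks on a torus with free complex structure, and on a Calabi–Yau space it requires strongly localized harmonic forms.

These results concern tree level couplings and one-loop running. Our examples contain exotic matter, and we have not addressed the breaking of the additional gauge symmetry. A vacuum with exactly the MSSM spectrum and $M_s=M_X$ remains to be constructed, and sections 3 and 6 give conditions it would have to meet.
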